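\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\dpt}{\textnormal{dp}}
\newcommand{\sh}{\textnormal{sh}}
\newcommand{\rep}{\textnormal{rep}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}

\title{Counting witnesses in the collection scheme for compositional truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

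\begin{document}
\maketitle

\begin{abstract}
We consider the scheme $\Coll_h$, which says that witnesses for $a$ existential statements can be found in a finite set with at most $a\cdot h(a)$ elements. Here $h$ is a provably total, computable, nondecreasing function, and the statements may mention a compositional truth predicate. We show that $\CT^-+\Coll_h$ is conservative over Peano Arithmetic if and only if $h$ is unbounded. For constant $h$, it has the same arithmetical consequences as the fully inductive theory $\CT$. The positive half strictly strengthens the conservativity theorems for local collection (\L e\l yk and Wcis\l o) and for full collection (Wcis\l o).

Our construction also yields $\kappa$-like models of $\CT^-$ for every uncountable $\kappa$, which answers a question of Wcis\l o.
\end{abstract}

\section{Introduction}

An axiomatic theory of truth adds to a base theory, such as Peano Arithmetic ($\PA$), a predicate $T$ for the true sentences of the base language. The theory $\CT^-$ requires only that $T$ obey Tarski's compositional clauses. Kotlarski, Krajewski and Lachlan \cite{kkl} showed that it is conservative over $\PA$. If induction is extended to formulae containing $T$, one obtains the theory $\CT$, which proves the consistency of $\PA$ and much more.

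Kaye asked what happens if collection is extended instead of induction. \L e\l yk and Wcis\l o \cite{local} proved the conservativity of local collection, that is, collection for each restriction of $T$ to sentences of bounded depth. Wcis\l o \cite{wcislo} then settled the question: $\CT^-$ with full collection is conservative over $\PA$, even together with internal induction. Enayat \cite{enayat} has since proved a counterpart for set theory. Wcis\l o's proof produces $\omega_1$-like models of $\CT^-$. It depends on countability, and he asked whether $\omega_1$ can be replaced by other cardinals.

The difference between collection and induction can be measured. Suppose that every $x<a$ has a witness $y$ for $\phi(x,y)$. Collection says that some finite set contains a witness for each $x<a$. Induction is equivalent to the claim that a set with at most $a$ elements suffices. In between lie the schemes $\Coll_h$, which allow $a\cdot h(a)$ elements.

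In this paper, we find the exact point on this scale at which conservativity is lost. If $h$ tends to infinity, however slowly, then $\CT^-+\Coll_h$ is conservative over $\PA$. If $h$ is any constant, the theory defines a fully inductive truth predicate, and so it is arithmetically as strong as $\CT$. We also show that no scheme $\Coll_h$ follows from full collection and internal induction, so the first statement is a proper strengthening of Wcis\l o's theorem.

The conservativity proof does not use end-extensions. We start from an inductive partial truth predicate and obtain a full one by copying its behaviour. The idea of copying is due to Pakhomov (unpublished) and is also used in \cite{wcislo}. Our contribution is to make the copying depend on a bounded amount of information about a formula, where the bound can be any nonstandard number. The full predicate is then definable from the partial one and a subset of an arbitrarily short nonstandard interval. As a consequence, the MacDowell--Specker theorem applies to it, and we get $\kappa$-like models for all uncountable $\kappa$. The proof for constant $h$ combines a rank argument in the tradition of \cite{lachlan,smith,kossakwcislo} with the depth-robust graphs of circuit complexity \cite{egs,schnitger}.

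\section{Preliminaries}

\subsection{Arithmetic and coding}

We follow \cite{kaye} for the coding of finite sets, sequences and syntax in $\PA$. Formulae are built from equations by $\neg,\vee,\exists$. The \df{depth} $\dpt(\phi)$ is the maximal nesting of these symbols in $\phi$, so equations have depth $0$. The numeral for $x$ is $\num{x}$. For a coded set $s$, we write $|s|$ for its number of elements in the sense of the model. We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

The \df{collection scheme} $\Coll$ consists of the universal closures of
\[
\forall x<a\,\exists y\ \phi(x,y)\ \rightarrow\ \exists b\,\forall x<a\,\exists y<b\ \phi(x,y),
\]
where $\phi$ may contain $T$ and further free variables.

\begin{definition}
A \df{gauge} is a function $h$ given by a $\Sigma_1$ formula such that $\PA$ proves that $h$ is total, nondecreasing and everywhere positive. It is \df{unbounded} if it is unbounded on the standard numbers. The scheme $\Coll_h$ consists of the universal closures of
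\[
\forall x<a\,\exists y\ \phi(x,y)\ \rightarrow\ \exists s\,\Big(|s|\le a\cdot h(a)\ \wedge\ \forall x<a\,\exists y\in s\ \phi(x,y)\Big),
\]
with $\phi$ as above. For a standard $k\geq1$, the scheme $\Coll_k$ is the one given by the constant gauge $k$.
\end{definition}

Every $\Coll_h$ implies $\Coll$. The scheme $\Coll_1$ is equivalent over $\PA$ to full induction in the extended language. In one direction, take least witnesses. In the other, apply $\Coll_1$ to the map $x\mapsto\langle x,f(x)\rangle$, where $f$ is the characteristic function of a definable set; this shows that the set is coded below $a$.

\subsection{Models of arithmetic}

The standard cut of a model $M\models\PA$ is denoted by $\omega$. Definability always allows parameters. An expansion of $M$ is \df{inductive} if it satisfies induction for all formulae of its language. A set $X\subseteq M$ is \df{piecewise coded} if $X\cap[0,a)$ is coded for each $a\in M$. Such a set satisfies $\Delta_0$-induction. Since $\Delta_0$-induction and full collection give full induction, also with an extra predicate (see \cite[Chapter 7]{kaye}), we have the following.

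\begin{fact}\label{fact_class}
If $(M,T)\models\PA+\Coll$, and $X$ is piecewise coded and definable in $(M,T)$, then $(M,X)$ is inductive.
\end{fact}

We write $\preceq_e$ for elementary end-extension. A model is \df{$\kappa$-like} if it has cardinality $\kappa$ and all its proper initial segments have smaller cardinality. The second sentence of the next theorem follows from the first by iteration; see \cite[Section 2.2]{kossakschmerl}.

\begin{theorem}[MacDowell--Specker]\label{th_ms}
Every inductive $(M,S)$ has a proper elementary end-extension of the same cardinality. Hence it has a $\kappa$-like elementary end-extension for every $\kappa>|M|$.
\end{theorem}

\subsection{Truth}

\begin{definition}
The theory $\CT^-$ consists of $\PA$ and the following axioms, quantified over codes of arithmetical expressions.
\begin{enumerate}
\item $T$ holds only of sentences.
\item For closed terms $s,t$: $T(s=t)$ iff $s$ and $t$ have the same value.
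\item For sentences $\phi,\psi$: $T\neg\phi$ iff $\neg T\phi$; and $T(\phi\vee\psi)$ iff $T\phi\vee T\psi$.
\item For sentences $\exists v\phi$: $T\exists v\phi$ iff $\exists x\,T\phi[\num{x}/v]$.
\item If $\bar s,\bar t$ are sequences of closed terms with the same values, then $T\phi(\bar s)$ iff $T\phi(\bar t)$.
\end{enumerate}
The theory $\CT$ is $\CT^-$ with full induction. \df{Internal induction} ($\INT$) is the sentence saying that for every formula $\phi$ with at most one free variable, the set $\{x\mid T\phi(\num{x})\}$ satisfies the induction axiom.
\end{definition}

We write $(M,S)\models\CT\res[0,c]$ if $(M,S)$ is inductive, $S$ consists of sentences of depth at most $c$, and $S$ satisfies the above axioms for all such sentences. The next two facts are classical; see \cite{kaye,halbach}. The first comes from the arithmetical partial truth definitions, by compactness and resplendence.

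\begin{fact}\label{fact_partial}
Every consistent extension of $\PA$ has a model which expands to a model of $\CT\res[0,c]$ with $c$ nonstandard. Every countable recursively saturated model of $\PA$ has such an expansion.
\end{fact}

\begin{fact}\label{fact_refl}
For every arithmetical sentence $\pi$, $\CT\vdash\pi\rightarrow\Con(\PA+\pi)$.
\end{fact}

The following theorem is needed only in Section \ref{sec_end}. Its first part is due to Lachlan \cite{lachlan}, and its second to \L e\l yk and Wcis\l o \cite{weak} (for this formulation, see \cite{kossakwcislo}).

\begin{theorem}\label{th_lachlan}
Let $(M,T)\models\CT^-$ be nonstandard. Then $M$ is recursively saturated, and $M$ expands to a model of $\CT\res[0,c]$ for some nonstandard $c$.
\end{theorem}

\section{The main result}

\begin{theorem}\label{th_main}
Let $h$ be a gauge. Then $\CT^-+\Coll_h$ is conservative over $\PA$ if and only if $h$ is unbounded. Moreover:
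\begin{enumerate}
\item The theory $\CT^-+\INT$, together with the schemes $\Coll_h$ for all unbounded gauges $h$ at once, is conservative over $\PA$.
\item For every $k\geq1$, the theory $\CT^-+\Coll_k$ has exactly the same arithmetical consequences as $\CT$.
\end{enumerate}
\end{theorem}

In particular, one can conservatively add the weak pigeonhole principle: for $a\geq2$, no function definable with $T$ maps $[0,a)$ onto $[0,a^2)$, or maps $[0,a^2)$ injectively into $[0,a)$.

Part 1 is proved in this section and part 2 in the next. We begin with a criterion for collection which has nothing to do with truth.

\begin{definition}
Let $(M,S)$ be inductive and let $e\geq2$. A set $T\subseteq M$ has \df{width at most $e$} over $(M,S)$ if $T=F^{-1}[A]$, where $F:M\to[0,e)$ is definable in $(M,S)$ and $A$ is an arbitrary subset of $[0,e)$.
\end{definition}

Given such $F$ and $A$, and given $(N,S')\succeq_e(M,S)$, let $F^N$ be the function with the same definition in $(N,S')$, and put $T^N=(F^N)^{-1}[A]$. We allow $N=M$.

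\begin{lemma}\label{lem_width}
For every formula $\theta(\bar x)$ of the language with $T$, there is a standard $k$ with the following property. Whenever $T=F^{-1}[A]$ as above, there are a function $F_\theta$ definable in $(M,S)$ with values below $\exp_k(e)$, and a set $A_\theta\subseteq[0,\exp_k(e))$, such that for all $(N,S')\succeq_e(M,S)$ and all $\bar x\in N$,
\[
(N,T^N)\models\theta(\bar x)\quad\textnormal{iff}\quad F_\theta^N(\bar x)\in A_\theta .
\]
In particular, $(M,T)\preceq_e(N,T^N)$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. For an arithmetical atomic formula, take its characteristic function. For $T(t(\bar x))$, take $F(t(\bar x))$ and $A$. For a negation, take the complement of the set. For a disjunction, code the two functions as one function into the product of their ranges.

Consider $\exists y\,\theta(\bar x,y)$, where $F_\theta$ has values below $e'$. Let $F_{\exists y\theta}(\bar x)<2^{e'}$ be the code of the set of all values $F_\theta(\bar x,y)$. This code exists because $(M,S)$ is inductive. Let $A_{\exists y\theta}$ consist of the codes of those subsets of $[0,e')$ which meet $A_\theta$. The equivalence holds in every $N$, since an end-extension adds no elements below $2^{e'}$.
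\end{proof}

\begin{proposition}\label{prop_coll}
If $T$ has width at most $e$ over $(M,S)$ for some $e\in M$, then $(M,T)\models\Coll$. If this holds for every nonstandard $e$, then $(M,T)\models\Coll_h$ for every unbounded gauge $h$.
\end{proposition}

\begin{proof}
Suppose that $(M,T)\models\forall x<a\,\exists y\,\phi(x,y)$; we suppress parameters. Take $k$ and $F_\phi$ from Lemma \ref{lem_width}. For $x<a$ and $i<\exp_k(e)$, let $g(x,i)$ be the least $y$ with $F_\phi(x,y)=i$, if there is one. The partial function $g$ is definable in $(M,S)$, so its range $s$ is coded and $|s|\le a\cdot\exp_k(e)$. If $\phi(x,y)$ holds, then $\phi(x,y')$ holds for $y'=g(x,F_\phi(x,y))$, and $y'\in s$. This proves $\Coll$.

Let $h$ be unbounded. If $a$ is standard, the instance of $\Coll_h$ is trivial. Otherwise $h(a)$ is nonstandard, and by overspill we may choose a nonstandard $e$ with $\exp_k(e)\le h(a)$.
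\end{proof}

It remains to build a truth predicate of small width. We work with the syntactic trees of formulae, stripped of terms and variables.

\begin{definition}
A \df{shape} is a closed term, in the sense of $M$, built from a constant $\bullet$, unary symbols $\neg,\exists$, and a binary symbol $\vee$. The shape $\sh(\phi)$ of a formula is obtained by replacing each equation with $\bullet$ and each $\exists v$ with $\exists$. A map $\Theta$ from shapes to shapes, not necessarily definable, is a \df{homomorphism} if
\[
\Theta(\bullet)=\bullet,\quad\Theta(\neg\sigma)=\neg\Theta(\sigma),\quad\Theta(\exists\sigma)=\exists\Theta(\sigma),\quad\Theta(\sigma\vee\tau)=\Theta(\sigma)\vee\Theta(\tau).
\]
\end{definition}

Nodes of a shape are named by binary words, called \df{addresses}. The root has the empty address, and the only child of a unary node $u$ is $u0$. The subshape of $\sigma$ at the address $u$ is $\sigma|u$. If $u$ is not an address of $\sigma$, we say that the symbol of $\sigma$ at $u$ is blank. For words $u,w$ with $w$ nonempty, put
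\[
\rep_{u,w}(\sigma)=\big|\{j\geq0\mid uw^j\textnormal{ is an address of }\sigma\}\big|.
\]
For $n\in M$, the \df{$n$-colour} $\chi_n(\sigma)$ is the table which records the symbol of $\sigma$ at $u$ and the parity of $\rep_{u,w}(\sigma)$, for all $u,w$ of length at most $n$. The function $\chi$ is definable in $M$, and we may regard $\chi_n(\sigma)$ as a number below
\[
B(n)=10^{4^{n+1}}.
\]
The $n$-colour determines the $m$-colour for $m\le n$.

Given a cut $I$, we write $\sigma\equiv_I\sigma'$ if $\chi_n(\sigma)=\chi_n(\sigma')$ for all $n\in I$. The second part of the next lemma is an explicit case of Ehrenfeucht's lemma \cite{ehrenfeucht}.

\begin{lemma}\label{lem_colour}
\begin{enumerate}
\item If $\sigma\equiv_I\sigma'$, then $\sigma$ and $\sigma'$ have the same symbol at every standard word, and $\sigma|u\equiv_I\sigma'|u$ for every standard address $u$.
\item If $w$ is a nonempty standard address of $\sigma$, then $\sigma\not\equiv_I\sigma|w$.
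\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $\chi_{n+|u|}(\sigma)$ determines $\chi_n(\sigma|u)$. For the second, $\rep_{\emptyset,w}(\sigma)=\rep_{\emptyset,w}(\sigma|w)+1$.
\end{proof}

Call a cut $I$ \df{isolated} if for every coded sequence $(s_n)$ of nonstandard length there is $r\notin I$ such that, for each standard $n$, either $s_n\in I$ or $s_n>r$. For $I=\omega$, this is the usual condition that $\omega$ be strong.

\begin{lemma}\label{lem_cut}
Suppose that $p<q$, the difference $q-p$ is nonstandard, and $[0,B(q)]$ is countable. Then there is an isolated cut $I$ with $p\in I$ and $q\notin I$.
\end{lemma}

\begin{proof}
There are only countably many sequences $(\min(s_n,q))_{n\in\omega}$ with $s$ coded, because $(q+1)^q\le B(q)$. Enumerate them. Starting from $[p_0,q_0]=[p,q]$, choose intervals $[p_{j+1},q_{j+1}]\subseteq(p_j,q_j]$ of nonstandard length, so that $[p_{j+1},q_{j+1}]$ contains no term of the $j$-th sequence. This is possible: for a small nonstandard $\nu$, the interval $(p_j,q_j]$ contains $\nu+1$ disjoint intervals of nonstandard length, and one of them misses the first $\nu$ terms of a coded prolongation of the sequence. Let $I=\bigcup_j[0,p_j]$. For the $j$-th sequence, $r=q_{j+1}$ works.
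\end{proof}

Fix an isolated cut $I$, and write $\equiv$ for $\equiv_I$. We shall construct a homomorphism which is constant on $\equiv$-classes, treating one class at a time.

\begin{definition}
A sequence of pairs of shapes $(\sigma_i,\tau_i)$, of standard finite length or of length $\omega$, is \df{coherent} if for all $i,j$ and all standard words $u,v$:
\begin{itemize}
\item[(a)] $\sigma_i$ and $\tau_i$ have the same symbol at $u$;
\item[(b)] if $u,v$ are addresses of $\sigma_i,\sigma_j$ and $\sigma_i|u\equiv\sigma_j|v$, then $\tau_i|u=\tau_j|v$.
\end{itemize}
\end{definition}

Suppose that a coherent sequence contains a representative $\sigma_i$ of every class. Put $\Theta(\sigma)=\tau_i$ whenever $\sigma\equiv\sigma_i$. By (b), this is well defined, and it is a homomorphism. Indeed, $\sigma$ and $\tau_i$ have the same root symbol by (a). If $\sigma|u$ is a child of $\sigma$, then $\sigma|u\equiv\sigma_i|u\equiv\sigma_j$ for some $j$, so $\Theta(\sigma|u)=\tau_j=\tau_i|u$ by (b).

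For a coded set $E$ of shapes, let $E^+$ consist of $\bullet$, the members of $E$, their children, and all shapes $\neg\tau$, $\exists\tau$, $\tau\vee\tau'$ with $\tau,\tau'\in E$. For $d\in M$, let $E^{(d)}$ be the result of applying this operation $d$ times. Each application raises the maximal depth by at most one. Also $|E^+|+3\le(|E|+3)^2$, so
\begin{equation}\label{eq_size}
|E^{(d)}|\le(|E|+3)^{2^d}.
\end{equation}
The next lemma is the heart of the construction.

\begin{lemma}\label{lem_step}
Let $(\sigma_i,\tau_i)_{i<n}$ be a finite coherent sequence and let $E=\{\tau_i\mid i<n\}$. For every shape $\sigma_n$ and every nonstandard $d$, there is $\tau_n\in E^{(d)}$ such that $(\sigma_i,\tau_i)_{i\le n}$ is coherent.
\end{lemma}

\begin{proof}
To each quadruple $(i,u,j,v)$ with $i,j\le n$, assign the least $m$ such that $\chi_m(\sigma_i|u)\neq\chi_m(\sigma_j|v)$. Assign $0$ if there is no such $m$, or if one of the subshapes is undefined. This assignment is definable in $M$. Since $I$ is isolated, there is $r\notin I$ such that for all $i,j\le n$ and all standard addresses $u,v$,
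\begin{equation}\label{eq_r}
\sigma_i|u\equiv\sigma_j|v\quad\textnormal{iff}\quad\chi_r(\sigma_i|u)=\chi_r(\sigma_j|v).
\end{equation}
Let $P(t)$ say: there is $\tau_n\in E^{(d)}$ such that (a) and (b) hold for all $i,j\le n$ and all words of length at most $t$, with $\equiv$ replaced by equality of $r$-colours. This is an arithmetical formula with parameters. By \eqref{eq_r} and overspill, it is enough to prove $P(t)$ for standard $t$.

By Lemma \ref{lem_colour}, every class $C$ has a well-defined root symbol and well-defined child classes. The child relation has no cycles of standard length, since along such a cycle we would get $\sigma\equiv\sigma|w$. Call a class \emph{old} if it contains some $\sigma_i|v$ with $i<n$ and $v$ standard. Let $Q$ be the finite set of those classes of shapes $\sigma_n|u$, with $|u|\le t$, which are not old. We assign a shape $\theta(C)$ to each class $C$.
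\begin{itemize}
\item If $C$ is old and contains $\sigma_i|v$ as above, put $\theta(C)=\tau_i|v$. This is unambiguous by (b).
\item If $C$ is neither old nor in $Q$, put $\theta(C)=\bullet$.
\item If $C\in Q$, let $\theta(C)$ be the root symbol of $C$ applied to the values of $\theta$ at the children of $C$. This recursion is legitimate, as $Q$ is finite and has no cycles.
\end{itemize}
By (a), the equation in the last item also holds at old classes. So it holds at the class $[\sigma_n|u]$ of $\sigma_n|u$ whenever $|u|\le t$.

Put $\tau_n=\theta([\sigma_n])$. By induction on $|u|\le t$, the shapes $\sigma_n$ and $\tau_n$ have the same symbol at $u$, and $\tau_n|u=\theta([\sigma_n|u])$ if $u$ is an address. Together with \eqref{eq_r}, this gives the required instances of (a) and (b). Finally, $\tau_n$ is built in finitely many steps from $\bullet$ and from subshapes $\tau_i|v$ with $v$ standard. Hence $\tau_n\in E^{(d)}$.
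\end{proof}

\begin{lemma}\label{lem_hom}
Let $I$ be an isolated cut such that $[0,B(q)]$ is countable for some $q\notin I$, and let $c$ be nonstandard. Then there is a homomorphism $\Theta$ such that:
\begin{enumerate}
\item $\Theta$ is constant on $\equiv_I$-classes;
\item all values of $\Theta$ have depth at most $c$;
\item for every nonstandard $e$, the range of $\Theta$ is contained in a coded set with at most $e$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The $q$-colour of a shape determines its class, so there are countably many classes. Let $(\sigma_n)_{n\in\omega}$ contain a representative of each. Choose nonstandard elements $d_n$ such that $2d_0\le c$, $2d_{n+1}\le d_n$, and every nonstandard element exceeds some $d_n$. This is possible because $[0,q]$ is countable.

By Lemma \ref{lem_step}, there is a coherent sequence $(\sigma_n,\tau_n)_{n\in\omega}$ with $\tau_n\in E_n^{(d_n)}$, where $E_n=\{\tau_i\mid i<n\}$. Let $\Theta$ be the resulting homomorphism. We have $E_{n+1}\subseteq E_n^{(d_n)}$, and $d_n+\dots+d_m\le2d_n$ for all $m\geq n$. Therefore, for every $n$, the whole range of $\Theta$ is contained in $E_n^{(2d_n)}$.

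For $n=0$, this gives item 2. For item 3, use overspill to find a nonstandard $d$ with $d^{4^d}\le e$, and take $n$ with $d_n\le d$. By \eqref{eq_size}, the set $E_n^{(2d_n)}$ has at most $(n+3)^{4^{d}}\le e$ elements.
\end{proof}

We now turn homomorphisms into truth predicates. The \df{truncation} $\phi^\tau$ of a formula $\phi$ by a shape $\tau$ is defined by recursion in $M$. If $\phi$ is an equation, then $\phi^\tau=\phi$. Further,
\[
(\neg\phi)^{\neg\tau}=\neg\phi^\tau,\qquad(\exists v\phi)^{\exists\tau}=\exists v\,\phi^\tau,\qquad(\phi\vee\psi)^{\tau\vee\tau'}=\phi^\tau\vee\psi^{\tau'}.
\]
In the remaining cases, where $\phi$ is not an equation and the root symbols differ, $\phi^\tau$ is the sentence $0=1$. Truncation creates no new free variables and commutes with the substitution of closed terms. The depth of $\phi^\tau$ is at most that of $\tau$.

\begin{lemma}\label{lem_truth}
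Let $(M,S)\models\CT\res[0,c]$. Let $\Theta$ be a homomorphism which is constant on $\equiv_I$-classes and whose values have depth at most $c$. Put $\phi^*=\phi^{\Theta(\sh(\phi))}$, and let $T$ be the set of sentences $\phi$ with $\phi^*\in S$. Then $(M,T)\models\CT^-+\INT+\Coll$. Moreover, if $r\notin I$ and $E$ is a coded set of shapes containing the range of $\Theta$, then $T$ has width at most $B(r)\cdot2^{|E|}+1$ over $(M,S)$.
\end{lemma}

\begin{proof}
The map $\phi\mapsto\phi^*$ fixes equations. It commutes with $\neg$, $\vee$ and $\exists v$, because $\Theta$ is a homomorphism. It also commutes with the substitution of closed terms, because substitution does not change the shape. Since $\dpt(\phi^*)\le c$, each axiom of $\CT^-$ for $T$ follows from the same axiom for $S$. For instance,
\[
T\exists v\phi\iff S\exists v\phi^*\iff\exists x\,S\phi^*[\num{x}/v]\iff\exists x\,T\phi[\num{x}/v].
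\]
For fixed $\phi$, the set $\{x\mid T\phi(\num{x})\}=\{x\mid S\phi^*(\num{x})\}$ is definable in $(M,S)$ from the parameter $\phi^*$. This gives $\INT$.

For a sentence $\phi$, let $F(\phi)$ code the pair
\[
\big(\chi_r(\sh(\phi)),\ \{\tau\in E\mid\phi^\tau\in S\}\big),
\]
and let $F$ take one further value on all other elements. The function $F$ is definable in $(M,S)$, and its values can be coded below $B(r)\cdot2^{|E|}+1$. Suppose that $F(\phi)=F(\psi)$ for sentences $\phi,\psi$. By the first coordinate, $\Theta$ sends $\sh(\phi)$ and $\sh(\psi)$ to the same $\tau\in E$. By the second, $\phi^\tau\in S$ iff $\psi^\tau\in S$. So $T$ is a union of fibres of $F$, which proves the bound on the width. We can always take for $E$ the set of all shapes of depth at most $c$, so $\Coll$ follows from Proposition \ref{prop_coll}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\pi$ be an arithmetical sentence consistent with $\PA$. By Fact \ref{fact_partial}, there is an $\omega_1$-saturated model of $\pi$ and $\CT\res[0,c]$ with $c$ nonstandard. In it, any countable set of nonstandard elements has a nonstandard lower bound, so $\omega$ is isolated. This is a first-order property of the model expanded with a predicate for $\omega$. Taking a countable elementary submodel of that expansion which contains $c$, we obtain a countable $(M,S)\models\CT\res[0,c]+\pi$ in which $\omega$ is isolated.

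Apply Lemmata \ref{lem_hom} and \ref{lem_truth} with $I=\omega$. We get $(M,T)\models\CT^-+\INT+\pi$. Given a nonstandard $e$, choose a nonstandard $r$ with $B(r)\cdot2^r+1\le e$. The range of $\Theta$ lies in a coded set with at most $r$ elements, so $T$ has width at most $e$. By Proposition \ref{prop_coll}, $(M,T)\models\Coll_h$ for all unbounded $h$. This proves part 1.

Part 2 is Corollary \ref{cor_linear} below. Finally, suppose that $h$ is bounded by $k$ on the standard numbers, and let $\pi$ be the true sentence $\forall a\ h(a)\le k$. The theory $\CT^-+\Coll_h+\pi$ proves $\Coll_k$. By part 2 and Fact \ref{fact_refl},
\[
\CT^-+\Coll_h\vdash\pi\rightarrow\Con(\PA+\pi).
\]
By G\"odel's second theorem, $\PA$ does not prove this implication.
\end{proof}

\section{The strength of $\Coll_k$}

In this section, $k\geq1$ is standard. We do not assume internal induction.

\begin{theorem}\label{th_linear}
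There is a formula without parameters which defines, in every model $(M,T)\models\CT^-+\Coll_k$, a set $T^*$ such that $(M,T^*)\models\CT$.
\end{theorem}

Fix such a model. We first show that definable functions are coded on most of any interval.

\begin{lemma}\label{lem_most}
Let $a\geq1$ and let $f:[0,a)\to M$ be definable in $(M,T)$. Then $f$ agrees with a coded function on a coded set $U\subseteq[0,a)$ with $|U|\geq\frac78a$.
\end{lemma}

\begin{proof}
Let $G=\{\langle x,f(x)\rangle\mid x<a\}$. We claim that $G$ is contained in a coded set with fewer than $\frac98a$ elements. Suppose not. We show by external induction on $j\geq1$ that every coded superset of the Cartesian power $G^j$ has at least $(\frac98a)^j$ elements.

Let $s\supseteq G^{j+1}$ be coded. Let $s'$ be the set of those $p$ for which the section $\{\bar z\mid(p,\bar z)\in s\}$ has at least $(\frac98a)^j$ elements. The set $s'$ is coded, and it contains $G$ by the induction hypothesis. Hence $|s'|\geq\frac98a$, and so $|s|\geq(\frac98a)^{j+1}$.

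On the other hand, $G^j$ is the range of a definable function on $[0,a^j)$. By $\Coll_k$, it has a coded superset with at most $ka^j$ elements. This is a contradiction once $(\frac98)^j>k$, and the claim follows.

Take a coded $s\supseteq G$ with $|s|<\frac98a$. Let $U$ be the set of those $x<a$ for which exactly one pair $\langle x,y\rangle$ lies in $s$. On $U$, the function $f$ can be read off from $s$. Every other $x<a$ occurs in at least two pairs, so $|s|\geq2a-|U|$. Thus $|U|\geq\frac78a$.
\end{proof}

The second ingredient is a family of graphs of bounded in-degree which keep long paths after a constant fraction of the vertices is deleted. Such graphs were constructed by Schnitger \cite{schnitger}. We need only a weak form of his result, but we need it inside $\PA$, so a proof is given in the Appendix. Put $D=2048$.

\begin{lemma}\label{lem_graph}
$\PA$ proves the following. For every $d\geq1$, there are $m\geq1$ and a directed graph on $[0,m)$ such that:
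\begin{enumerate}
\item every vertex has at most $D$ predecessors, all smaller than itself;
\item if $U\subseteq[0,m)$ and $|U|\geq\frac78m$, then no function from $U$ to $[0,d)$ is strictly increasing along all arcs inside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_linear}]
For $n\in M$, an \df{$n$-truth set} is a set of sentences of depth less than $n$ which satisfies axioms 2--4 of $\CT^-$ for all sentences of depth less than $n$. Call $X\subseteq M$ \df{good} if it is piecewise coded and
\[
X=\{2n\}\cup\{2\phi+1\mid\phi\in Y\}
\]
for some $n$ and some $n$-truth set $Y$. In this case, put $\rk(X)=n$ and $Y(X)=Y$. If $X$ is not good, put $\rk(X)=0$ and $Y(X)=\emptyset$. These notions are first-order definable in $(M,X)$, uniformly in $X$. In both cases, $Y(X)$ is a piecewise coded $\rk(X)$-truth set.

Given an $n$-truth set $Y$, let $Y'$ consist of the true closed equations and of the sentences of depth at most $n$ which have one of these forms:
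\begin{itemize}
\item $\neg\phi$, where $\phi\notin Y$;
\item $\phi\vee\psi$, where $\phi\in Y$ or $\psi\in Y$;
\item $\exists v\phi$, where $\phi[\num{x}/v]\in Y$ for some $x$.
\end{itemize}
Then $Y'$ agrees with $Y$ below depth $n$, so it is an $(n+1)$-truth set. If $Y$ is piecewise coded and definable in $(M,T)$, then $(M,Y)$ is inductive by Fact \ref{fact_class}. In that case $Y'$, being definable in $(M,Y)$, is also piecewise coded.

Let $\Gamma(v)$ be a standard formula, with extra unary predicates $P_1,\dots,P_D$, which describes the following operation on sets $X_1,\dots,X_D$. Take the first $i$ for which $n=\rk(X_i)$ is maximal, and return
\[
\{2(n+1)\}\cup\{2\phi+1\mid\phi\in Y(X_i)'\}.
\]
If the $X_i$ are definable in $(M,T)$, the result is good and has rank $n+1$.

We may write $\Gamma$ so that the predicates occur only in the form $P_i(v)$, with $v$ possibly bound. For a formula $\phi\in M$ with at most $v$ free, put $X_\phi=\{x\mid T\phi[\num{x}/v]\}$. Let $\Gamma[\phi_1,\dots,\phi_D]$ result from $\Gamma$ by replacing each $P_i(v)$ with $\phi_i$. By external induction on the subformulae of $\Gamma$, using the compositional axioms, $X_{\Gamma[\phi_1,\dots,\phi_D]}$ is the set which $\Gamma$ defines from $X_{\phi_1},\dots,X_{\phi_D}$. Therefore
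\begin{equation}\label{eq_rank}
\rk\big(X_{\Gamma[\phi_1,\dots,\phi_D]}\big)=1+\max_i\rk(X_{\phi_i}).
\end{equation}

We claim that the ranks $\rk(X_\phi)$ are unbounded in $M$. Suppose that they are all less than $d$, and take in $M$ the graph which Lemma \ref{lem_graph} gives for $d$. By recursion in $M$, define a coded sequence $(\gamma_x)_{x<m}$ of formulae. The formula $\gamma_x$ is $\Gamma$ applied to the formulae $\gamma_y$, where $y$ runs over the predecessors of $x$; unused places are filled with $0=1$. The function $f(x)=\rk(X_{\gamma_x})$ is definable in $(M,T)$ and has values below $d$. By \eqref{eq_rank}, it strictly increases along every arc. By Lemma \ref{lem_most}, it agrees with a coded function on a coded set of at least $\frac78m$ vertices. This contradicts the choice of the graph and proves the claim.

Let $T^*=\bigcup_\phi Y(X_\phi)$. For any $\phi$ and $\psi$, the disjoint union of $Y(X_\phi)$ and $Y(X_\psi)$ is piecewise coded, and hence inductive by Fact \ref{fact_class}. By induction on depth, the two sets agree on all sentences whose depth is below both ranks. So $T^*$ agrees with $Y(X_\phi)$ below depth $\rk(X_\phi)$. Since the ranks are unbounded, $T^*$ satisfies axioms 1--4 and is piecewise coded. By Fact \ref{fact_class} again, $(M,T^*)$ is inductive. Axiom 5 now follows by induction on depth.
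\end{proof}

Since $\CT$ proves $\Coll_1$, and hence $\Coll_k$, we obtain part 2 of Theorem \ref{th_main}.

\begin{cor}\label{cor_linear}
The theories $\CT^-+\Coll_k$ and $\CT$ have the same arithmetical consequences.
\end{cor}

\section{Comparison with full collection}

We now check that Theorem \ref{th_main} does not follow from the theorem of \cite{wcislo} by a derivation of $\Coll_h$ from $\Coll$, even for very fast growing $h$.

\begin{proposition}
For no gauge $h$ does $\CT^-+\INT+\Coll$ prove $\Coll_h$.
\end{proposition}

\begin{proof}
Let $(M,S)\models\CT\res[0,c]$ be countable, with $c$ nonstandard. By overspill, choose a nonstandard $a$ such that $b=a\cdot h(a)+1$ satisfies $b^2\le c$. By Lemma \ref{lem_cut}, there is an isolated cut $I$ containing $a^2$. Let $\eta_0$ be $0=1$, and let $\eta_{x+1}$ be
\[
v=0\ \vee\ \exists z\big(v=z+1\wedge\exists v(v=z\wedge\eta_x)\big),
\]
with $\wedge$ written out by means of $\neg$ and $\vee$. Put $\lambda_x=\sh(\eta_x)$. There is a fixed standard word $w$ with $\lambda_{x+1}|w=\lambda_x$. For $m<x$, the truncation of $\eta_x$ by $\lambda_m$ is $\eta_m$. For $m\le2b$, induction in $(M,S)$ shows that $S\eta_m(\num{y})$ holds iff $y<m$.

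If $a\le x<x'<x+a$, then $\lambda_x$ and $\lambda_{x'}$ have different $a^2$-colours. Indeed, for $j<a$ we have $\rep_{w^j,w^a}(\lambda_x)=\lfloor(x-j)/a\rfloor+1$. For $j=x'\bmod a$, the values at $x$ and at $x'$ differ by exactly one.

We claim that for every finite coherent sequence $(\sigma_i,\tau_i)_{i<n}$ and every $m\in[b,2b)$, there is $x\in[2b,2b+a)$ such that the sequence remains coherent when $(\lambda_x,\lambda_m)$ is appended.

Choose a nonstandard $t$ with $(n+1)(t+1)2^{t+1}<a$. For each $i<n$, each $j\le t$ and each address $u'$ of $\sigma_i$ of length at most $t$, at most one $x\in[2b,2b+a)$ gives $\lambda_{x-j}$ the same $a^2$-colour as $\sigma_i|u'$. By counting in $M$, there is $x$ in this interval such that
\begin{equation}\label{eq_fresh}
\lambda_{x-j}\not\equiv_I\sigma_i|u'\quad\textnormal{for all $i<n$ and all standard $j,u'$.}
\end{equation}
Append $(\lambda_x,\lambda_m)$. Condition (a) holds because $x$ and $m$ are nonstandard. Condition (b) follows from (a) whenever one of the two subshapes is standard, since a standard shape is equivalent only to itself. If $u$ is standard and $\lambda_x|u$ is nonstandard, then $u$ is an initial segment of some $w^j$ with $j$ standard. By \eqref{eq_fresh} and Lemma \ref{lem_colour}(1), such a subshape is not equivalent to any $\sigma_i|u'$ with $i<n$ and $u'$ standard. By Lemma \ref{lem_colour}(2), two such subshapes at different addresses are not equivalent. This proves the claim.

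Now build a coherent sequence of length $\omega$ by alternating two kinds of step. Steps of the first kind use Lemma \ref{lem_step} to treat every class, with nonstandard parameters $d_n$ such that $2d_0\le b$ and $2d_{n+1}\le d_n$. Steps of the second kind use the claim to treat every $m\in[b,2b)$. The values of the resulting homomorphism have depth at most $\dpt(\eta_{2b})+b\le b^2\le c$. Lemma \ref{lem_truth} gives a model $(M,T)\models\CT^-+\INT+\Coll$.

For each $m\in[b,2b)$, there is $x<a$ such that $\eta_{2b+x}^*=\eta_m$. Let $f(x)$ be the least $y$ with $\neg T\eta_{2b+x}(\num{y})$, or $0$ if there is none. Then $f$ is definable in $(M,T)$, and $f$ takes on $[0,a)$ every value in $[b,2b)$. Since $b>a\cdot h(a)$, the scheme $\Coll_h$ fails.
\end{proof}

\section{End-extensions of models of $\CT^-$}\label{sec_end}

Smith \cite{smith} found countable models of $\CT^-$ with no proper end-extension satisfying $\CT^-$. Wcis\l o \cite{wcislo} showed that countable models of $\CT^-+\INT$ satisfying a syntactic regularity condition do have such extensions. The predicates constructed above follow every elementary end-extension of the partial predicate, whatever its cardinality.

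\begin{theorem}\label{th_end}
Let $(M,S)\models\CT\res[0,c]$ with $c$ nonstandard, and suppose that $[0,e]$ is countable for some nonstandard $e\in M$. Then there is $T$ such that $(M,T)\models\CT^-+\INT+\Coll$, and for every $(N,S')\succeq_e(M,S)$ there is $T'$ with $(M,T)\preceq_e(N,T')$. In particular, $(M,T)$ has a $\kappa$-like elementary end-extension for every $\kappa>|M|$.
\end{theorem}

\begin{proof}
Choose a nonstandard $q$ with $B(q)\le e$. By Lemma \ref{lem_cut}, there is an isolated cut $I$ with $q\notin I$. Lemmata \ref{lem_hom} and \ref{lem_truth} give a predicate $T$ which satisfies the stated theory and has bounded width over $(M,S)$. Now apply Lemma \ref{lem_width} and Theorem \ref{th_ms}.
\end{proof}

Wcis\l o \cite[Section 3]{wcislo} asked whether a countable model of $\PA$ must have a $\kappa$-like elementary end-extension which expands to a model of $\CT^-$. For uncountable $\kappa$, the only obstruction turns out to be the one that comes from Lachlan's theorem.

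\begin{cor}\label{cor_kappa}
Let $M\models\PA$ be countable and let $\kappa$ be uncountable. The following are equivalent.
\begin{enumerate}
\item $M$ has a $\kappa$-like elementary end-extension which expands to a model of $\CT^-$.
\item $M$ has a $\kappa$-like elementary end-extension which expands to a model of $\CT^-+\INT+\Coll$.
\item There is a recursively saturated $N\succeq_eM$.
\end{enumerate}
In particular, every countable model of $\PA$ has a $\kappa$-like elementary extension which expands to a model of $\CT^-+\INT+\Coll$.
\end{cor}

\begin{proof}
Clearly 2 implies 1, and 1 implies 3 by Theorem \ref{th_lachlan}. Assume 3. By the L\"owenheim--Skolem theorem, we may take $N$ countable. Then 2 follows from Fact \ref{fact_partial} and Theorem \ref{th_end}, applied to $N$. For the last sentence, first pass to a countable recursively saturated elementary extension.
\end{proof}

Condition 3 can fail. If $M$ is a nonstandard prime model and $a\in M$ is nonstandard, then every elementary end-extension of $M$ omits the recursive type of an element below $a$ which is not definable without parameters.

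Lemma \ref{lem_width} and Theorem \ref{th_ms} also apply to the model built in the proof of Theorem \ref{th_main}. So the whole theory in part 1 of that theorem has $\kappa$-like models for every uncountable $\kappa$.

Finally, Theorem \ref{th_end} gives a converse to the second part of Theorem \ref{th_lachlan} for a class of models which includes all $\omega_1$-like ones.

\begin{cor}
Let $M\models\PA$ have a countable initial segment containing a nonstandard element. Then $M$ expands to a model of $\CT^-$ if and only if it expands to a model of $\CT\res[0,c]$ for some nonstandard $c$. In this case, it also expands to a model of $\CT^-+\INT+\Coll$.
\end{cor}

We do not know whether the countability assumption can be removed from this last corollary.

\section{Appendix}

We prove Lemma \ref{lem_graph}. We first take a graph of large degree with edges at all scales, of the kind used in \cite{egs,gmr}. We then lower the degree by passing to a sparse random part of its line graph. All probabilities below are ratios of sizes of finite sets, so the argument can be carried out in $\PA$.

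\begin{proof}[Proof of Lemma \ref{lem_graph}]
Put $L=16(d+1)$. Let $H$ be the following directed multigraph on $\{0,1\}^L$. If $x$ precedes $y$ lexicographically and their longest common prefix has length $j$, there are $2^j$ edges with tail $x$ and head $y$. For each $j<L$, every vertex meets $2^{L-1}$ edges with this value of $j$. So every vertex meets $\Delta=L2^{L-1}$ edges in all, and $H$ has $m=2^{L-1}\Delta$ edges.

A uniformly random edge has its endpoints distributed as follows. Choose $j<L$ uniformly, and then $p\in\{0,1\}^j$ uniformly. The tail and the head are independent uniform extensions of $p0$ and $p1$.

\medskip\noindent\emph{Step 1. For any $\ell:\{0,1\}^L\to[0,d]$, at most $\frac34m$ edges satisfy $\ell(\textnormal{tail})<\ell(\textnormal{head})$.}

Let $\nu_p\in\mathbb{Q}^{d+1}$ be the distribution of $\ell$ on the extensions of $p$, and let $\delta_p=\nu_{p1}-\nu_{p0}$. Given $p$, the probability that $\ell$ increases along the edge is
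\[
\sum_{i<i'}\nu_{p0}(i)\nu_{p0}(i')+\sum_i\nu_{p0}(i)\sum_{i'>i}\delta_p(i')\ \le\ \tfrac12+\tfrac12\|\delta_p\|_1 .
\]
Here we used that the coordinates of $\delta_p$ sum to zero. Since $\nu_p=\frac12(\nu_{p0}+\nu_{p1})$, we have
\[
\tfrac14\|\delta_p\|_2^2=\tfrac12\big(\|\nu_{p0}\|_2^2+\|\nu_{p1}\|_2^2\big)-\|\nu_p\|_2^2 .
\]
Average this over $p\in\{0,1\}^j$ and sum over $j<L$. The right-hand side telescopes to a number which is at most $1$. Hence $\mathbb{E}\|\delta_p\|_2^2\le4/L$, where the expectation is over $j$ and $p$. By the Cauchy--Schwarz inequality,
\[
\big(\mathbb{E}\|\delta_p\|_1\big)^2\le(d+1)\cdot\frac4L=\frac14 .
\]
So the probability that $\ell$ increases along a random edge is at most $\frac34$.

\medskip\noindent\emph{Step 2. Let $|Z|=\Delta$. One can give each $z\in Z$ a list of $D$ elements of $Z$ so that, whenever $A,A'\subseteq Z$ both have at least $\Delta/32$ elements, some member of $A'$ has a member of $A$ on its list.}

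Choose all entries independently and uniformly. A fixed pair $A,A'$ fails with probability at most $(31/32)^{D\Delta/32}=(31/32)^{64\Delta}<4^{-\Delta}$. There are at most $4^\Delta$ pairs.

\medskip\noindent\emph{Step 3. The graph.}

For each vertex $x$ of $H$, fix such lists on the set of the $\Delta$ edges meeting $x$. The vertices of our graph are the $m$ edges of $H$, numbered in the order of their tails. There is an arc from $z$ to $z'$ if, for some $x$, the edge $z$ has head $x$, the edge $z'$ has tail $x$, and $z$ is on the list of $z'$ at $x$. Condition 1 of the lemma is clear.

Suppose that $|U|\geq\frac78m$ and that $f:U\to[0,d)$ strictly increases along the arcs inside $U$. For each vertex $x$ of $H$, let $\ell(x)$ be the least $t\le d$ such that fewer than $\Delta/32$ edges $z\in U$ with head $x$ have $f(z)\geq t$. Such $t$ exists, since $t=d$ qualifies.

Then fewer than $\Delta/32$ edges $z'\in U$ with tail $x$ have $f(z')<\ell(x)$. Otherwise $\ell(x)>0$, and by minimality at least $\Delta/32$ edges $z\in U$ with head $x$ have $f(z)\geq\ell(x)-1$. Step 2 would then give an arc from such a $z$ to such a $z'$, although $f(z')\le f(z)$.

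For every $x$, remove from $U$ the edges with head $x$ and $f\geq\ell(x)$, and the edges with tail $x$ and $f<\ell(x)$. Fewer than $2^L\Delta/16=m/8$ edges are removed, so more than $\frac34m$ remain. Each remaining edge $z$ satisfies
\[
\ell(\textnormal{tail of }z)\le f(z)<\ell(\textnormal{head of }z).
\]
This contradicts Step 1.
\end{proof}

\end{document}
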